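# Beyond the chiral solution of the $\mathcal N=4$ constraints: the WZW model and multigluon amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Nair and Park solved part of the $\mathcal N=4$ superspace constraints under a chirality assumption and obtained the maximally helicity violating (MHV) amplitudes from a Wess-Zumino-Witten (WZW) action. We find the necessary and sufficient condition which replaces their assumption, for any simple gauge algebra and generic scalar fields. A harmonic prepotential extends to a solution of all the constraints if and only if the Casimir invariants of its scalar field strength are short superfields. The extension is unique and explicit, and for $SU(2)$ the criterion is a linear condition on the WZW action. The subsidiary condition on the scalars follows, up to an integration constant which is the coefficient of the WZW term in the action. We also classify the multi-plane-wave solutions, with no genericity assumption on the scalars.

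## 1 Introduction

The MHV gluon amplitudes [1] are current correlators of a WZW model on ${\bf CP}^1$ [2]. This observation was absorbed into twistor string theory [3] and led to the rules which build tree amplitudes from MHV vertices [4]. Abe, Nair and Park [5] looked for its origin in the superspace constraints of $\mathcal N=4$ Yang-Mills theory [6], which are equivalent to the field equations [7]. They solved the undotted constraints by a prepotential $A^{++}$. To deal with the mixed constraints they assumed that $A^{++}$ is chiral. This confined them to the MHV amplitudes, and they left the removal of the assumption open.

Later work reached the other amplitudes through an action. The self-dual theory [8] is described by a Chern-Simons functional, and adding a WZW term gives the full theory [9]. Its Feynman rules are the MHV rules, which are known to give all tree amplitudes [10]. Chicherin and Sokatchev [11] formulated this action in harmonic superspace. They work at $\bar\theta=0$ and impose a relation between two curvatures, with a free coefficient.

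None of this tells us which prepotentials on the full superspace solve the constraints. The subsidiary condition on the scalars is also treated as an independent assumption, since without it the linearized spectrum is doubled [8, 11].

In this paper we settle both points for generic fields. The scalar field strength $W_{ij}$ can be computed from $A^{++}$ alone. It is well known that, on shell, the invariants ${\rm Tr}\,W_{12}^k$ are annihilated by half of the spinorial derivatives [12]. We prove the converse: this property produces the missing dotted potentials and implies every remaining constraint. We also prove that the mixed constraint implies all the others outside the chiral sector. To our knowledge, these statements and the classification of multi-wave solutions are new. The algebraic input is a theorem of Kostant [13], used in a way familiar from Hitchin systems [14].

Section 2 introduces the prepotential and the WZW action. The constraints are treated in section 3. Plane waves and the non-MHV amplitudes are the subject of section 4.

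## 2 The prepotential and the WZW action

We work on a connected region of complexified superspace $(x,\theta^{Ai},\bar\theta^{\dot A}_i)$. Fields are holomorphic in $x$ and take values in a simple complex Lie algebra $\mathfrak g$. They may depend on finitely many auxiliary Grassmann parameters. The *body* of a superfield is obtained by setting all Grassmann variables to zero.

The only nonzero anticommutator of flat derivatives is $\{D_{Ai},\bar D^j_{\dot A}\}=\delta_i^j\partial_{A\dot A}$. For the gauged derivatives, the undotted, mixed and dotted constraints are

$$\{\nabla_{Ai},\nabla_{Bj}\}=\epsilon_{AB}W_{ij},\tag{1}$$

$$\{\nabla_{Ai},\bar\nabla^j_{\dot A}\}=\delta_i^j\,\nabla_{A\dot A},\tag{2}$$

$$\{\bar\nabla^i_{\dot A},\bar\nabla^j_{\dot B}\}=\epsilon_{\dot A\dot B}\bar W^{ij}.\tag{3}$$

The trace of (2) defines the vector potential. We write the subsidiary condition as

$$\widetilde W_{ij}\equiv\tfrac12\epsilon_{ijkl}\bar W^{kl}=c\,W_{ij}.\tag{4}$$

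The usual theory has $c=1$. Any other nonzero $c$ is brought to this value by a rescaling $\theta\to\lambda\theta$, $\bar\theta\to\lambda^{-1}\bar\theta$. The self-dual theory has $c=0$, and we denote the opposite case $W=0$ by $c=\infty$.

We first recall the solution of (1), following [5, 15]. Let $u^{\pm A}$ be $SU(2)$ harmonics with $\epsilon_{AB}u^{+A}u^{-B}=1$. Define

$$D^{\pm\pm}=u^{\pm A}\frac{\partial}{\partial u^{\mp A}},\qquad \nabla_i^\pm=u^{\pm A}\nabla_{Ai}.$$

By (1), the $\nabla^+_i$ anticommute, so $\nabla_i^+=gD^+_ig^{-1}$ for some $g(x,\theta,\bar\theta,u)$. Transforming by $g$ gives the *analytic gauge*, in which $\nabla^+_i=D^+_i$ and the harmonic derivatives acquire potentials $A^{\pm\pm}=g^{-1}D^{\pm\pm}g$. These obey

$$D^+_iA^{++}=0,\qquad D^{++}A^{--}-D^{--}A^{++}+[A^{++},A^{--}]=0.\tag{5}$$

From $\nabla^-_j=[\nabla^{--},D^+_j]$ we get

$$W_{ij}=-D^+_iD^+_jA^{--}.\tag{6}$$

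By a *prepotential* we mean any $A^{++}=g^{-1}D^{++}g$ with $D_i^+A^{++}=0$. Every prepotential gives a solution of (1), because the potential in $gD^+_ig^{-1}$ has charge one and is annihilated by $D^{++}$, and so is linear in $u^+$. No field equation is involved at this stage. The additional assumption in [5] was

$$\bar D^i_{\dot A}A^{++}=0.\tag{7}$$

The WZW action on the harmonic sphere is

$$\mathcal S_{WZW}=\sum_{k\ge2}\frac{(-1)^{k+1}}{k}\int du_1\cdots du_k\,\frac{{\rm Tr}\,[A^{++}(u_1)\cdots A^{++}(u_k)]}{(u_1^+u_2^+)\cdots(u_k^+u_1^+)},\tag{8}$$

continued analytically to large fields. It is a function on superspace, and its variation is [5, 15]

$$\delta\mathcal S_{WZW}=\int du\,{\rm Tr}\,(\delta A^{++}A^{--}).\tag{9}$$

We shall need the identity

$$\tfrac12{\rm Tr}\,W_{12}^2=\Delta\,\mathcal S_{WZW},\qquad \Delta=D^-_1D^-_2D^+_1D^+_2.\tag{10}$$

The operator $\Delta$ does not depend on $u$. At $\bar\theta=0$, (10) is the known expression for the chiral stress-tensor multiplet [11, 16]. We check that it holds for an arbitrary prepotential.

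Put $\alpha={\rm Tr}(W_{12}\,\delta A^{++})$ and $\beta={\rm Tr}(W_{12}\,\delta A^{--})$. Varying (5) and using $\nabla^{\pm\pm}W_{12}=0$ gives $D^{++}\beta=D^{--}\alpha$. Apply $D_1^+D_2^-+D_1^-D_2^+$ to this equation and integrate by parts on the sphere. The result is

$$\int du\,D^+_1D^+_2\beta=\int du\,D^-_1D^-_2\alpha .$$

By (6), the left side is $-\delta(\tfrac12{\rm Tr}\,W_{12}^2)$. By (6) and (9), the right side is $-\delta(\Delta\mathcal S_{WZW})$. Both sides of (10) vanish at $A^{++}=0$, so the identity follows.

## 3 The extension to all the constraints of $\mathcal N=4$ Yang-Mills theory

It is convenient to contract the $SL(4)$ indices. For vectors $v,v'$ and a covector $h$, write

$$\nabla_A(v)=v^i\nabla_{Ai},\qquad \bar\nabla_{\dot A}(h)=h_i\bar\nabla^i_{\dot A},\qquad W(v\wedge v')=v^iv'^jW_{ij}.$$

The mixed constraint then reads

$$\{\nabla_A(v),\bar\nabla_{\dot A}(h)\}=0\qquad\text{whenever } h(v)=0.\tag{11}$$

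The bivectors $n=v\wedge v'$ form the four-dimensional Klein quadric $Q\subset{\bf CP}^5$. Those with $v,v'\in\ker h$ form a plane $\Pi_h\subset Q$. Fixing $v\in\ker h$ selects a line $L_{v,h}\subset\Pi_h$.

**Generic scalars.** An element of $\mathfrak g$ is called regular if its centralizer has dimension equal to the rank. At a given $x$, let $\Sigma\subset Q$ be the set of $n$ for which the body of $W(n)$ is not regular. We say that *$W$ is regular at $x$* if $\dim\Sigma\le1$.

This is a Zariski-open condition on the values of the six scalars at one point, by semicontinuity of dimension. It can be met for every $\mathfrak g$. Indeed, let $W$ map $\Lambda^2{\bf C}^4$ onto a principal $sl(2)$ subalgebra, with a kernel that is not totally null. All nonzero elements of this subalgebra are regular, so $\Sigma$ is a conic. The scalars at a point are free initial data, and regular solutions are therefore generic. By analyticity, a field which is regular at one point is regular on a dense open set.

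Since $SL(4)$ acts transitively on $Q$, a generic plane $\Pi_h$ and a generic line $L_{v,h}$ miss $\Sigma$. Two distinct planes $\Pi_h$ meet in a single point, so only finitely many of them contain a curve of $\Sigma$. Each of the others meets $\Sigma$ in a finite set, and hence contains a line which misses $\Sigma$.

**Three algebraic facts.** Let $C_a$, $a=1,\dots,{\rm rank}\,\mathfrak g$, be the basic invariant polynomials, with $C_1(Z)=\tfrac12{\rm Tr}\,Z^2$. Define their gradients by $\delta C_a={\rm Tr}(G_a(Z)\,\delta Z)$, and let $m_a$ be the degree of $G_a$. Then $G_1(Z)=Z$. Since $\mathfrak g$ is simple, $m_a\ge2$ for $a>1$.

Kostant's theorem [13] says that, for regular $Z$, the $G_a(Z)$ form a basis of the centralizer of $Z$. The image of ${\rm ad}\,Z$ is the orthogonal complement of the centralizer. On $Q\setminus\Sigma$ we therefore have an exact sequence of vector bundles

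$$0\to\bigoplus_a\mathcal O(-m_a)\xrightarrow{\,G_a(W)\,}\mathfrak g\otimes\mathcal O\xrightarrow{\,{\rm ad}\,W\,}\mathfrak g\otimes\mathcal O(1)\xrightarrow{\,{\rm Tr}(G_a(W)\,\cdot\,)\,}\bigoplus_a\mathcal O(m_a+1)\to0.\tag{12}$$

The sequence stays exact when $W$ is the full superfield at fixed $x$ and all coefficients lie in the Grassmann algebra. It is still a complex, since $[Z,G_a(Z)]=0$ is a polynomial identity. Filtering by Grassmann degree then reduces exactness to that of the body. We draw three consequences.

(a) *If a line $L\subset Q$ misses $\Sigma$, and $X$ commutes with $W(n)$ for all $n\in L$, then $X=0$.*

Such an $X$ is a section of $\bigoplus\mathcal O(-m_a)$ on $L$, and there are no nonzero sections. In particular, for $n_1,n_2$ spanning $L$, the map $X\mapsto([W(n_1),X],[W(n_2),X])$ has injective body. It therefore has a left inverse which is locally holomorphic in $x,n_1,n_2$.

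(b) *If $X(n)$ is linear in $n$ and $[W(n),X(n)]=0$ on $Q$, then $X=cW$ with $c$ independent of $n$.*

Here $X$ is a section of $\bigoplus\mathcal O(1-m_a)$ on $Q\setminus\Sigma$. It extends to $Q$ by Hartogs' theorem. Only the summand $a=1$ has nonzero sections, and they are constant.

(c) *If a plane $\Pi\subset Q$ misses $\Sigma$, and $V(n)$ is linear on $\Pi$ with ${\rm Tr}(G_a(W(n))V(n))=0$ for all $a$, then $V(n)=[W(n),X]$ for some $X$ independent of $n$.*

By (12), $V$ is a section of the image of ${\rm ad}\,W$. The obstruction to lifting it lies in $\bigoplus H^1({\bf CP}^2,\mathcal O(-m_a))$, which vanishes.

**The mixed constraint.** Start with a prepotential whose $W$ is regular throughout the region. We work in the original, $u$-independent gauge and look for the dotted potentials $\bar A^i_{\dot A}$.

If (11) holds, then $\bar\nabla_{\dot A}(h)$ anticommutes with $\nabla_A(v)$ and $\nabla_B(v')$ for $v,v'\in\ker h$. It therefore annihilates $W(v\wedge v')$:

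$$\bar D_{\dot A}(h)W(n)=[W(n),\bar A_{\dot A}(h)],\qquad n\in\Pi_h.\tag{13}$$

For the invariants this implies

$$\boxed{\ \bar D_{\dot A}(h)\,C_a\big(W(n)\big)=0\qquad\text{for all } a,\ h,\ n\in\Pi_h.\ }\tag{14}$$

Equivalently, $\bar D^4_{\dot A}C_a(W_{12})=0$ in every $SL(4)$ frame. By (5) and (6), this is a gauge-invariant equation for $A^{++}$ alone.

Conversely, assume (14). It says that $V(n)=\bar D_{\dot A}(h)W(n)$ satisfies the hypothesis of (c) on $\Pi_h$. So (13) has a solution $\bar A_{\dot A}(h)$ for generic $h$, and the solution is unique by (a).

We must show that this solution is linear in $h$. Outside finitely many directions $h$, the plane $\Pi_h$ contains a line which misses $\Sigma$. The left inverse in (a) then extends $\bar A_{\dot A}(h)$ holomorphically to a neighbourhood of $h$. We obtain a holomorphic function, homogeneous of degree one, on ${\bf C}^4$ minus finitely many lines through the origin. By Hartogs' theorem it is linear, $\bar A_{\dot A}(h)=h_i\bar A^i_{\dot A}$, and (13) holds for all $h$ by continuity. The same left inverse shows that $\bar A$ is holomorphic in $x$.

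It remains to check (11). For $h(v)=0$, the anticommutator

$$\Phi=\{\nabla_A(v),\bar\nabla_{\dot A}(h)\}$$

is a $\mathfrak g$-valued superfield. By (1), each $\nabla_A(v)$ squares to zero, so it annihilates $W(v\wedge v')$. By (13), so does $\bar\nabla_{\dot A}(h)$ when $v'\in\ker h$. Thus $\Phi$ commutes with $W(n)$ for all $n\in L_{v,h}$. By (a), $\Phi=0$ for generic $(v,h)$, and hence for all $(v,h)$. This proves (11).

The solution can be written down. Take a generic frame, and let $T_2,T_3$ be the Hermitian conjugates of the bodies of $W_{12},W_{13}$ at some point. Near that point, (13) gives

$$\bar A^4_{\dot A}=\Big(\sum_{b=2,3}{\rm ad}\,T_b\;{\rm ad}\,W_{1b}\Big)^{-1}\sum_{b=2,3}\,[T_b,\bar D^4_{\dot A}W_{1b}].\tag{15}$$

The operator in parentheses is invertible, because (a) makes its body positive definite at the chosen point. The other components follow by permuting the labels.

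**The remaining constraints.** For this step we assume only (2), and write

$$\{\nabla_{Ai},\nabla_{Bj}\}=\epsilon_{AB}W_{ij}+S_{ABij},\qquad \{\bar\nabla^i_{\dot A},\bar\nabla^j_{\dot B}\}=\epsilon_{\dot A\dot B}\bar W^{ij}+\bar S^{ij}_{\dot A\dot B}.$$

Here $S$ and $\bar S$ are symmetric in both pairs of indices. We work near a point where $W$ is regular.

By (11), $\bar S(h,h)$ commutes with $W(n)$ for all $n\in\Pi_h$. Fact (a) gives $\bar S(h,h)=0$ for generic $h$. So $\bar S=0$, which is the dotted constraint (3).

Next, $\nabla_{A1}$ and $\nabla_{A2}$ anticommute with $\bar\nabla^3_{\dot A}$ and $\bar\nabla^4_{\dot A}$. Since $\widetilde W_{12}=\bar W^{34}$, we have

$$[W_{12},\widetilde W_{12}]=0\qquad\text{in every frame}.\tag{16}$$

Fact (b) now gives $\widetilde W=cW$, where $c$ is for the moment a scalar superfield.

Apply $\bar\nabla^3_{\dot A}$ to $\bar W^{34}=cW_{12}$. It annihilates $\bar W^{34}$ by (3) and $W_{12}$ by (2). In a generic frame the body of $W_{12}$ is nonzero, so $\bar D^3_{\dot A}c=0$. Varying the frame gives $\bar D^i_{\dot A}c=0$ for all $i$.

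If (1) holds, we can repeat this with $\nabla_{A1}$, which annihilates $W_{12}$ by (1) and $\bar W^{34}$ by (2). Then $D_{Ai}c=0$ as well. The anticommutator of $D$ and $\bar D$ shows that $c$ is constant.

Finally, suppose that (1) is not assumed but the body of $\bar W$ is not identically zero. Choose a point where this body is nonzero and $W$ is regular. There $c$ is invertible. By (11), $S(v,v)$ commutes with $\widetilde W(v\wedge v')=cW(v\wedge v')$ for all $v'$. Fact (a) gives $S=0$, so (1) holds after all. All these identities extend to the whole region by analyticity.

We have established the following two results.

**Result 1.** *Let $A^{++}$ be a prepotential with regular $W$. It extends to a solution of (1) and (2) if and only if it satisfies (14). The extension is unique and is given by (15). It also satisfies (3), and it satisfies (4) with a constant $c$.*

**Result 2.** *Suppose a superconnection satisfies only the mixed constraint (2), and $W$ is regular at one point. Then (3) holds. If the body of $\bar W$ is not identically zero, then (1) holds too, and so does (4) with a constant $c\neq0$.*

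For $SU(N)$, condition (14) is $\bar D^4_{\dot A}{\rm Tr}\,W_{12}^k=0$ for $k=2,\dots,N$. For $SU(2)$ only the quadratic invariant occurs. By (10), the complete nonlinear system for regular $SU(2)$ fields is then equivalent to

$$\bar D^4_{\dot A}\,\Delta\,\mathcal S_{WZW}[A^{++}]=0\qquad\text{in every frame}.\tag{17}$$

Thus the WZW action encodes all of the constraints. The assumption (7) gives $\bar D\mathcal S_{WZW}=0$, which solves (17) because $\bar D^4$ commutes with $\Delta$.

**The chiral solution.** Among regular solutions, those which obey (7) in some analytic gauge are locally exactly those with $c=0$.

To see this, suppose (7) holds. The potential in $g\bar D^i_{\dot A}g^{-1}$ is then annihilated by $D^{++}$ and has charge zero, so it does not depend on $u$. It solves (11), and by uniqueness it is $\bar A^i_{\dot A}$. Hence $\bar W=0$.

Conversely, let $c=0$ and put $\nabla^+_{\dot A}=u^{+A}\nabla_{A\dot A}$. The operators $\nabla_i^+$, $\bar\nabla^i_{\dot A}$ and $\nabla^+_{\dot A}$ then obey the flat algebra. Parallel transport along them, starting from the transversal spanned by $D_i^-$ and $u^{-A}\partial_{A\dot A}$ at a base point, gives a $g$ which is smooth in $u$ and removes all their potentials. In this gauge $[\nabla^{++},\bar\nabla^i_{\dot A}]=0$ becomes (7).

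**The meaning of $c$.** For any $c$, we have $\nabla^+_{\dot A}=\{\nabla^+_j,\bar\nabla^j_{\dot A}\}$ with no sum on $j$. Choosing $j\ne i$ shows that $[\nabla^+_i,\nabla^+_{\dot A}]=0$. Acting on (3) with $\nabla_1^+$ and then $\nabla_2^+$ therefore gives

$$[\nabla^+_{\dot A},\nabla^+_{\dot B}]=\epsilon_{\dot A\dot B}\,\nabla^+_2\nabla_1^+\bar W^{12}.$$

Now use $\bar W^{12}=cW_{34}$ and (6). In the analytic gauge we find

$$[\nabla^{++},\nabla^+_{\dot A}]=0,\qquad[\nabla^+_{\dot A},\nabla^+_{\dot B}]=c\,\epsilon_{\dot A\dot B}\,D_1^+D_2^+D_3^+D_4^+A^{--}.\tag{18}$$

At $\bar\theta=0$ these are the two equations imposed in [11]. By (9), they are the Euler-Lagrange equations of

$$\mathcal S_c=\mathcal S_{CS}-c\int d^4x\,d^8\theta\;\mathcal S_{WZW}.\tag{19}$$

Here $\mathcal S_{CS}$ is the Chern-Simons functional of $(A^+_{\dot A},A^{++})$, normalized so that its variation with respect to $A^{++}$ is $[\nabla^+_{\dot 1},\nabla^+_{\dot 2}]$. The measure is $d^8\theta=d^4\theta^+D_1^+D_2^+D_3^+D_4^+$. The action (19) is known [9, 11]. What is new is that (1) and (2) force it on every regular solution, with $c$ as an integration constant.

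Some hypothesis such as regularity is needed. For fields in a Cartan subalgebra the constraints are linear. The sum of a solution with $c=0$ and one with $c=\infty$ then solves (1)–(3), but in general not (4).

The value $\mathcal N=4$ is also special. For $\mathcal N\ge5$, suppose $W$ is regular on some four-dimensional subspace. By (2), all anticommutators of $\bar\nabla^4$ and $\bar\nabla^5$ commute with $W_{12}$ and $W_{13}$. Applying (a) in generic frames gives $\{\bar\nabla,\bar\nabla\}=0$, so only the chiral sector survives.

For $\mathcal N=3$, the dotted constraint does not follow from the other two. Take a regular $\mathcal N=4$ solution with $c=1$ and keep $\nabla_{Ai},\bar\nabla^i_{\dot A}$ for $i\le3$. Replace $\bar\nabla^1_{\dot1}$ by $\bar\nabla^1_{\dot1}+\bar\nabla^4_{\dot2}$. The corresponding flat derivatives generate an $\mathcal N=3$ superspace, on which (1) and (2) hold. But the square of the new operator is $\bar W^{14}=W_{23}\neq0$, so (3) fails.

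## 4 The non-MHV amplitudes

A purely gluonic field is not regular in the above sense. For scattering solutions we can do without regularity. We assume (1)–(3), but not (4), and consider the multi-wave expansion [17]

$$A=\sum_{I\neq\emptyset}t_I\,A_I,\qquad t_I=\prod_{r\in I}t_r,\qquad t_r^2=0.\tag{20}$$

Here $A$ stands for all the potentials, and $A_I$ carries momentum $p_I=\sum_{r\in I}p_r$. The $p_r=u_r\bar u_r$ are null and nonzero, and $p_I^2\ne0$ for $|I|\ge2$. Each $A_r$ is a colour matrix $T_r$ times a solution of the linearized constraints which is not pure gauge. For a fermionic wave, $t_r$ is odd.

We first describe a single wave. At the linearized level, both $X=W$ and $X=\widetilde W$ satisfy

$$D_A(v)X(v\wedge v')=0,\qquad \bar D_{\dot A}(h)X(n)=0\quad(n\in\Pi_h).\tag{21}$$

These are the equations of a free $\mathcal N=4$ multiplet [6]. In particular, $D_{Ai}X_{jk}$ and $\bar D^i_{\dot A}X_{jk}$ obey the Weyl equations. So $X=0$ if its momentum is not null. For momentum $u\bar u$, the field $X$ is annihilated by $u^AD_{Ai}$ and $\bar u^{\dot A}\bar D^i_{\dot A}$.

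Choose the shifted coordinate $x'$ which is annihilated by $D_{A1},D_{A2},\bar D^3_{\dot A},\bar D^4_{\dot A}$. The $r$-th wave then has

$$W_{12}=T_r\,e^{ip_r\cdot x'}\phi_r,\qquad \widetilde W_{12}=T_r\,e^{ip_r\cdot x'}\tilde\phi_r,\tag{22}$$

where $\phi_r$ and $\tilde\phi_r$ are polynomials in the four odd variables $(u_r\theta^3)$, $(u_r\theta^4)$, $(\bar u_r\bar\theta_1)$, $(\bar u_r\bar\theta_2)$.

Each polynomial determines its whole multiplet. Indeed, (21) gives $\bar D^3X_{13}=\bar D^2X_{12}$ and $D_{A3}X_{13}=0$. Hence

$$\partial_{A\dot A}X_{13}=D_{A3}\bar D^2_{\dot A}X_{12}.$$

So $X_{12}=0$ implies $X_{13}=0$, and in the same way all the components vanish. Moreover, $W=\widetilde W=0$ makes all curvatures vanish. Since our waves are not pure gauge, $(\phi_r,\tilde\phi_r)\neq(0,0)$.

Equation (16) was derived without regularity. Its term of order $t_rt_s$ is

$$[T_r,T_s]\,\big(\phi_r\tilde\phi_s-\tilde\phi_r\phi_s\big)=0.\tag{23}$$

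Since $(p_r+p_s)^2\neq0$, the eight odd variables of the two waves are independent. If $[T_r,T_s]\ne0$, equation (23) therefore says

$$\phi_r\otimes\tilde\phi_s=\tilde\phi_r\otimes\phi_s .$$

There are two possibilities. Either $\phi_r=\phi_s=0$, which is $c=\infty$ for both waves, or $\tilde\phi_r=c\,\phi_r$ and $\tilde\phi_s=c\,\phi_s$ with the same number $c$.

Conversely, suppose that all the waves satisfy (4) with one value of $c$. By rescaling and parity it is enough to consider $c=1$ and $c=0$. In these cases the constraints are equivalent to the component equations of the full theory [7] and of the self-dual theory [8], respectively. The component equations have a solution of the form (20), obtained recursively by dividing by $p_I^2$ [17]. The superconnection is recovered from it by a recursion in the odd coordinates [7, 8], which preserves this form.

The solution is unique up to gauge. If two solutions agree on all proper subsets of $I$, their difference at order $t_I$ solves the linearized constraints with $p_I^2\neq0$. It has $W=\widetilde W=0$, so it can be gauged away. This completes the proof of our last statement.

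**Result 3.** *Join $r$ and $s$ whenever $[T_r,T_s]\neq0$, and suppose the resulting graph is connected and has at least two vertices. Then (1)–(3) have a solution of the form (20) if and only if all the waves satisfy (4) with the same $c\in{\bf C}\cup\{\infty\}$. The solution is unique up to gauge transformations.*

The doubled spectrum of the linearized constraints thus does not survive scattering. In particular, the chiral waves of [5] cannot be superposed with their antichiral counterparts. The way to leave the chiral solution is to deform all the waves together, to a common nonzero $c$.

The amplitudes of this family follow from known results. In the gauge $\zeta^{\dot A}A^+_{\dot A}=0$, with $\zeta$ a fixed spinor, $\mathcal S_{CS}$ is quadratic and the Feynman rules of (19) are the MHV rules [9]. For four or more particles with generic momenta, the trees with $k+1$ vertices sum to the ${\rm N}^k$MHV amplitude [10].

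Let $A^{++}_\kappa$ be the perturbative solution of (18) in this gauge, with $c=\kappa$ and fixed free data. Evaluating the WZW term on it gives the sum of all trees with one marked vertex; compare [18]. A tree with $k+1$ vertices occurs $k+1$ times, with weight $\kappa^k$. The generating functional of connected tree amplitudes is therefore

$$\Gamma_c=-\int_0^c d\kappa\int d^4x\,d^8\theta\;\mathcal S_{WZW}[A^{++}_\kappa].\tag{24}$$

The term linear in $c$ is the MHV formula of [5], and the term of order $c^{k+1}$ gives the ${\rm N}^k$MHV amplitudes. By Result 3, this family and its parity image exhaust the scattering solutions of the constraints for connected colour data and generic momenta.

We have not classified the nonperturbative solutions whose scalars are nowhere regular. Condition (14) is nonlinear in $A^{++}$, and we do not claim a closed formula for its general solution. All our arguments are classical, and it remains to be seen whether a form of (17) can be used at loop level.
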